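\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GUE}{\mathrm{GUE}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\title[Limit theorems for free boundary tilings]{A short proof of the limit theorems for lozenge tilings with a free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Panova proved that random lozenge tilings of a half-hexagon with a free long side have the limit shape of the full hexagon, and that the lozenges near the opposite side converge to the GUE-corners process. We give a short proof of both statements. The limit shape is transferred from the hexagon by the Cauchy--Schwarz inequality. The GUE limit is read off, term by term, from one explicit power series. The second argument applies whenever both side lengths tend to infinity, whatever their relative rates.
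\end{abstract}

\maketitle

\section{Introduction}

Take the hexagon on the triangular grid with sides $m,n,n,m,n,n$, the sides of length $m$ being vertical, and cut it along its vertical axis of symmetry. We consider lozenge tilings of the left half in which the cut is a \emph{free boundary}: horizontal lozenges may straddle it at arbitrary places. These tilings form a finite set $T^f_{n,m}$, which is in bijection with the symmetric plane partitions in an $n\times n\times m$ box.

For fixed boundaries the asymptotic picture is classical. Cohn, Larsen and Propp~\cite{CLP} found the limit shape of the hexagon. The GUE-corners process was found near a flat side in~\cite{JN,OR}, and was then established for trapezoids in~\cite{GP,Nov} and for general domains in~\cite{AG}. With a free boundary, the limit shape was computed by Di Francesco and Reshetikhin~\cite{DR}, without a proof of convergence. Both limit theorems for $T^f_{n,m}$ are due to Panova~\cite[Theorem 1.1]{Pan}. In this paper we reprove her theorem in a somewhat stronger form. Throughout, we set
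\[
\sigma=\sqrt{\frac{m(m+2n)}{8n}}.
\]

\begin{theorem}[Theorems~\ref{t:gue} and~\ref{t:shape}]\label{t:main}
Choose a tiling uniformly at random from $T^f_{n,m}$.

{\rm (i)} If $n\to\infty$ and $m/n\to a\in(0,\infty)$, then the rescaled height function converges uniformly, in probability, to the left half of the limit shape of the hexagon found in~\cite{CLP}.

{\rm (ii)} Let $m,n\to\infty$ in any manner, and fix $k$. The positions of the horizontal lozenges on the first $k$ vertical lines, centered at $m/2$ and divided by $\sigma$, converge jointly in distribution to the GUE-corners process. The same holds for the full hexagon.
\end{theorem}

When $m/n\to a\in(0,\infty)$ we have $\sigma\sim\sqrt{n(a^2+2a)/8}$, which is the scaling of~\cite{Pan}. There part (ii) is treated by separate computations in the three regimes $m=an+o(\sqrt n)$, $n^2=o(m)$ and $m=o(n)$.

Like~\cite{Pan}, we use Macdonald's formula for the generating function of $T^f_{n,m}$. The proof in~\cite{Pan} rewrites it through symplectic characters, applies the steepest descent asymptotics of~\cite{GP}, and proves two asymptotic factorization results in several variables. It then invokes a continuity theorem for Bessel generating functions and the law of large numbers of~\cite{BG}. None of these steps is needed here. For part (i), we note that a configuration on the cut has some weight $d$ in the free model and weight $d^2$ in the hexagon. So an event which is very unlikely for the hexagon is also very unlikely for the free model. For part (ii), we expand Macdonald's formula at $(1,\dots,1)$ and find that the coefficients are explicit products. The only limit theorem on tilings that we quote is the one of~\cite{CLP}, to which the statement itself refers.

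Several ingredients have precedents. The relation between $d$ and $d^2$ parallels the one between the Gelfand and Plancherel measures on partitions, which also share a limit shape (see~\cite{Mel}). Our series is the rectangular case of the binomial formula of Okounkov and Olshanski~\cite[Theorem 1.2]{OO}, and we derive it by their method; it is a hypergeometric series of matrix argument, as in~\cite{BO}. Lemma~\ref{l:diff} is a discrete form of the derivative principle for unitarily invariant random matrices (see~\cite{CDKW}). The passage from one vertical line to several by the Gibbs property is standard, and appears in~\cite{GP,Pan}.

Section~\ref{s:prelim} fixes the notation and states the results we quote. The series is derived in Section~\ref{s:asymp}, and part (ii) is proved in Section~\ref{s:gue}. Part (i) is proved in Section~\ref{s:compare}, which depends only on Section~\ref{s:prelim}. As a supplement, Section~\ref{s:moments} recovers the formula of~\cite{Pan} for the moments of the limit shape.

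\section{Preliminaries}\label{s:prelim}

\subsection{Basic definitions}

Number the vertical grid lines $0,1,\dots,n$ from the left. Line $k$ has length $m+k$ and bisects exactly $k$ horizontal lozenges. Let $Y^k=(Y^k_1>\dots>Y^k_k)$ be the distances from the bottom of the line to their lower corners, and put $\la^k=Y^k-\delta_k$, where $\delta_k=(k-1,\dots,1,0)$. This identifies $T^f_{n,m}$ with the set of Gelfand--Tsetlin patterns
\[
(\la^1,\dots,\la^n),\qquad \la^{k+1}_{i+1}\le\la^k_i\le\la^{k+1}_i,\qquad \la^k_i\in\{0,\dots,m\}.
\]
The last row $\la^n$ may be any of the $\binom{m+n}{n}$ partitions contained in the rectangle $(m^n)$. We write $\PP$ for the uniform measure on $T^f_{n,m}$ and $\E$ for its expectation. The rescaled positions and the rescaled height function are
\[
\tY^k_i=\frac{Y^k_i-m/2}{\sigma},\qquad
H_n(x,y)=\frac1n\,\#\bigl\{i: Y_i^{\lfloor xn\rfloor}<yn\bigr\}\quad(0\le x\le1,\ y\ge0).
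\]
The other usual height functions describe the same stepped surface in other affine coordinates.

\subsection{Generating functions}

All facts in this subsection can be found in~\cite[Chapter I]{Mac}. Let $\Delta(x)=\prod_{i<j}(x_i-x_j)$. The Schur polynomial is
\begin{equation}\label{e:schur}
s_\la(x_1,\dots,x_k)=\sum\ \prod_{j=1}^k x_j^{|\la^j|-|\la^{j-1}|}=\frac{\det\bigl[x_i^{\la_j+k-j}\bigr]_{i,j=1}^k}{\Delta(x)},
\end{equation}
where the sum is over the patterns $(\la^1,\dots,\la^k)$ with $\la^k=\la$, and $|\la^0|=0$. For a box $\square=(i,j)$ of a Young diagram, let $c=j-i$ be its content and $h$ its hook length. Then
\begin{equation}\label{e:hook}
s_\la(1^k)=\frac{\Delta(\la+\delta_k)}{\Delta(\delta_k)}=\prod_{\square\in\la}\frac{k+c}{h},
\qquad
\sum_\la \frac{s_\la(x_1,\dots,x_k)}{\prod_{\square\in\la}h}=e^{x_1+\dots+x_k}.
\end{equation}
Macdonald's identity~\cite[I.5, Example 16]{Mac} states that
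\begin{equation}\label{e:mac}
\sum_{\la\subset(m^n)}s_\la(x_1,\dots,x_n)=\frac{\det\bigl[x_i^{m+2n-j}-x_i^{j-1}\bigr]_{i,j=1}^n}{\det\bigl[x_i^{2n-j}-x_i^{j-1}\bigr]_{i,j=1}^n}.
\end{equation}

\subsection{The hexagon}

A tiling of the hexagon is a pair of elements of $T^f_{n,m}$ with the same last row. Let $\QQ$ be the law of the left half of a uniformly random tiling of the hexagon. With $d_\la=s_\la(1^n)$, an element $T\in T^f_{n,m}$ with last row $\la$ has
\begin{equation}\label{e:PQ}
\PP(T)=\frac{1}{\sum_{\nu\subset(m^n)} d_\nu},\qquad \QQ(T)=\frac{d_\la}{\sum_{\nu\subset(m^n)} d_\nu^2}.
\end{equation}
Applying the first formula of~\eqref{e:hook} on both sides of line $k\le n$ gives (see~\cite[Theorem 2.2]{CLP})
\begin{equation}\label{e:hahn}
\QQ(Y^k=y)\propto\Delta(y)^2\prod_{i=1}^k\omega(y_i),\qquad \omega(p)=\prod_{j=1}^{n-k}(p+j)(m+k-1-p+j),
\end{equation}
for integers $m+k>y_1>\dots>y_k\ge0$. The limit shape in Theorem~\ref{t:main} is the function $L$ below.

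\begin{theorem}[Theorem 1.2 in~\cite{CLP}]\label{t:CLP}
Let $n\to\infty$ and $m/n\to a\in(0,\infty)$. There is a continuous function $L$, depending only on $a$, with the following property. For every $\varepsilon>0$ there is $\eta>0$ such that $\QQ(\sup|H_n-L|>\varepsilon)\le e^{-\eta n^2}$ for all large $n$.
\end{theorem}

(The rescaled height used in~\cite{CLP} is $y-3H_n(x,y)$, up to a deterministic affine function of $x$ and a rounding error $O(1/n)$.)

\subsection{The GUE-corners process}

Let $X$ be a random Hermitian $k\times k$ matrix with density proportional to $e^{-\operatorname{tr}X^2/2}$, and let $\GUE_j$ be the vector of eigenvalues of its top left $j\times j$ corner, in decreasing order. The GUE-corners process is $(\GUE_1,\dots,\GUE_k)$. If $\varphi$ is the standard Gaussian density on $\R^k$, then for bounded continuous symmetric $g$ we have (see~\cite[Chapter 3]{Meh})
\begin{equation}\label{e:gue}
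\E\, g(\GUE_k)=\frac1{C_k}\int_{\R^k}g\,\Delta^2\varphi,\qquad C_k=1!\,2!\cdots k!=k!\,\Delta(\delta_k).
\end{equation}
Given $\GUE_k$, the array $(\GUE_1,\dots,\GUE_{k-1})$ is uniform on the polytope cut out by the interlacing inequalities~\cite{Bar}.

\section{Asymptotics of the generating function}\label{s:asymp}

The role of the diagonal entries of $X$ is played by the random variables
\[
w_j=|\la^j|-|\la^{j-1}|-m/2,\qquad j=1,\dots,n.
\]
We first compute their moment generating function.

\begin{proposition}\label{p:series}
Let $z_i=4\sinh^2(t_i/2)$. For $(t_1,\dots,t_n)$ near the origin,
\begin{equation}\label{e:series}
\E\, e^{t_1w_1+\dots+t_nw_n}=\sum_\kappa s_\kappa(z_1,\dots,z_n)\prod_{\square\in\kappa}\frac{(m-2c)(m+2n+2c)}{8\,(2n+2c+1)\,h},
\end{equation}
where $\kappa$ runs over the partitions with at most $n$ parts.
\end{proposition}

\begin{proof}
Both sides equal $1$ at the origin, so we may ignore factors that do not depend on $t$. For $b\ge0$ and $z=4\sinh^2(t/2)$ near $0$, we have the classical expansion
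\[
f_b(z):=\frac{\sinh((b+\frac12)t)}{(2b+1)\sinh(t/2)}=\sum_{r\ge0}\frac{\Gamma(b+r+1)}{\Gamma(b-r+1)}\,\frac{z^r}{(2r+1)!},
\]
where $1/\Gamma$ vanishes at the poles of $\Gamma$. (It is obtained by solving $g''(t)=(b+\frac12)^2g(t)$ in odd powers of $\sinh(t/2)$.) Put $\mu=m/2$ and $x_i=e^{t_i}$. By~\eqref{e:schur} and~\eqref{e:mac},
\begin{equation}\label{e:ratio}
\E\, e^{t_1w_1+\dots+t_nw_n}\propto\frac{\det[f_{\mu+j}(z_i)]}{\det[f_j(z_i)]},\qquad 1\le i\le n,\quad 0\le j\le n-1.
\end{equation}
Since $f_j$ is a polynomial of degree $j$, the denominator is proportional to $\Delta(z)$.

The coefficient of $z^r$ in $f_{\mu+j}$ factors as $\gamma_r\,p_j(r)$, where
\[
\gamma_r=\frac{\Gamma(\mu+r+1)}{\Gamma(\mu+n-r)\,(2r+1)!},\qquad
p_j(r)=\prod_{l=1}^{j}(\mu+l+r)\prod_{l=j+1}^{n-1}(\mu+l-r).
\]
Each $p_j$ is a polynomial of degree $n-1$, so $\det[p_j(r_l)]$ is a constant multiple of $\Delta(r_1,\dots,r_n)$. The Cauchy--Binet formula therefore gives
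\[
\det[f_{\mu+j}(z_i)]\propto\sum_{r_1>\dots>r_n\ge0}\gamma_{r_1}\cdots\gamma_{r_n}\,\Delta(r)\det[z_i^{r_l}].
\]
Write $r=\kappa+\delta_n$, and note that $\gamma_0,\dots,\gamma_{n-1}\neq0$. Then~\eqref{e:ratio} is proportional to
\[
\sum_\kappa s_\kappa(z)\,s_\kappa(1^n)\prod_{l=1}^n\frac{\gamma_{\kappa_l+n-l}}{\gamma_{n-l}}.
\]
Since $\gamma_r=\gamma_{r-1}\frac{(\mu+r)(\mu+n-r)}{2r(2r+1)}$, the last product has one factor $\frac{(\mu+n+c)(\mu-c)}{2(n+c)(2n+2c+1)}$ for each box of $\kappa$. Multiplying by $s_\kappa(1^n)=\prod_{\square\in\kappa}(n+c)/h$ gives~\eqref{e:series}.
\end{proof}

\begin{corollary}\label{c:gauss}
Fix $k$ and let $m,n\to\infty$. Under $\PP$, the vector $(w_1,\dots,w_k)/\sigma$ converges in distribution to a standard Gaussian vector.
\end{corollary}

\begin{proof}
In~\eqref{e:series}, replace $t_i$ by $t_i/\sigma$ for $i\le k$ and by $0$ for $i>k$. As $\sigma^2\ge m/4\to\infty$, the power series $\sigma^2z_i$ tends to $t_i^2$ coefficientwise. For each fixed $c$,
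\[
\frac{(m-2c)(m+2n+2c)}{8(2n+2c+1)\,\sigma^2}\to\frac12.
\]
Only partitions with $2|\kappa|\le d$ contribute to the Taylor coefficients of degree $d$. Hence, coefficientwise,
\[
\E\, e^{(t_1w_1+\dots+t_kw_k)/\sigma}\to\sum_\kappa\frac{s_\kappa(t_1^2/2,\dots,t_k^2/2)}{\prod_{\square\in\kappa}h}=e^{(t_1^2+\dots+t_k^2)/2},
\]
by~\eqref{e:hook}. Thus all mixed moments converge to the Gaussian ones, and the method of moments applies.
\end{proof}

\section{Convergence to the GUE-corners process}\label{s:gue}

The law of $Y^k$ is recovered from that of $w=(w_1,\dots,w_k)$ by taking finite differences. For a function $F$ on $\R^k$, let $(S_iF)(\xi)=F(\xi+e_i/\sigma)$, where $e_i$ is the $i$-th basis vector, and put
\[
D=\prod_{1\le i<j\le k}\sigma\,(S_i-S_j).
\]

\begin{lemma}\label{l:diff}
Let $g$ be a symmetric function on $\R^k$, and let $F(\xi)=\Delta(\xi)g(\xi)$. Then
\[
C_k\,\E\, g(\tY^k)=\E\,(DF)(w/\sigma).
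\]
\end{lemma}

\begin{proof}
Given $Y^k=y$, the first $k$ rows form a uniformly random pattern with last row $y-\delta_k$. So~\eqref{e:schur} and~\eqref{e:hook} give the polynomial identity
\[
\Delta(x)\,\E\Bigl[\,\prod_{j=1}^kx_j^{w_j+m/2}\Bigm| Y^k=y\Bigr]=\frac{\Delta(\delta_k)}{\Delta(y)}\sum_{\pi\in \mathfrak S_k}\sgn(\pi)\prod_{j=1}^kx_j^{y_{\pi(j)}}.
\]
Apply the linear functional that sends $x_1^{v_1}\cdots x_k^{v_k}$ to $F\bigl(\frac{v_1-m/2}{\sigma},\dots,\frac{v_k-m/2}{\sigma}\bigr)$. The left side becomes $\sigma^{-\binom k2}\,\E[(DF)(w/\sigma)\mid Y^k=y]$. Since $F$ is antisymmetric, each of the $k!$ terms of the sum on the right becomes $\sigma^{-\binom k2}\Delta(y)\,g\bigl(\frac{y-m/2}{\sigma}\bigr)$. Now average over $y$.
\end{proof}

\begin{theorem}\label{t:gue}
Fix $k$ and let $m,n\to\infty$. Under both $\PP$ and $\QQ$,
\[
(\tY^1,\dots,\tY^k)\to(\GUE_1,\dots,\GUE_k)\quad\text{in distribution.}
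\]
\end{theorem}

\begin{proof}
\emph{Line $k$ under $\PP$.} Let $g$ be symmetric, smooth and compactly supported, and let $F$ be as in Lemma~\ref{l:diff}. The operator $\sigma(S_i-S_j)$ is $\partial_i-\partial_j$ followed by an average of shifts of length at most $1/\sigma$. Hence $DF\to\Delta(\partial)F$ uniformly. By Lemma~\ref{l:diff}, Corollary~\ref{c:gauss} and integration by parts,
\[
C_k\,\E\, g(\tY^k)\to\int\varphi\cdot\Delta(\partial)F=\int F\cdot\Delta(-\partial)\varphi=\int g\,\Delta^2\varphi.
\]
The last step holds because $(\Delta(-\partial)\varphi)/\varphi$ is an antisymmetric polynomial with top homogeneous part $\Delta$, and so equals $\Delta$. Every smooth function with compact support in $\{\xi_1>\dots>\xi_k\}$ extends to such a $g$. In view of~\eqref{e:gue}, this proves that $\tY^k\to\GUE_k$.

\emph{Line $k$ under $\QQ$.} This case is known~\cite{JN}, and follows directly from~\eqref{e:hahn}. With $b=(m+k-1)/2$ and $\varepsilon_j=\sigma^2/(b+j)^2$, we have
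\[
\frac{\omega(b+\sigma\xi)}{\omega(b)}=\prod_{j=1}^{n-k}(1-\varepsilon_j\xi^2),\qquad
\max_j\varepsilon_j\le\frac1m+\frac1{2n},\qquad
\sum_j\varepsilon_j\sim\frac{\sigma^2(n-k)}{b(b+n-k)}\to\frac12.
\]
So this ratio tends to $e^{-\xi^2/2}$ locally uniformly. For large $m,n$ it is at most $e^{-\xi^2/4}$ on the allowed range $|\xi|\le b/\sigma$, and $b/\sigma\to\infty$. Thus the Riemann sums given by~\eqref{e:hahn} converge to the integrals in~\eqref{e:gue}. Since $(b-m/2)/\sigma\to0$, again $\tY^k\to\GUE_k$.

\emph{The first $k$ lines.} Under either measure, given $\tY^k$, the array $(\tY^1,\dots,\tY^{k-1})$ is uniform on the points of a grid of mesh $1/\sigma$ that satisfy $\tY^{j+1}_{i+1}\le\tY^j_i<\tY^{j+1}_i$. By Skorokhod's theorem we may assume that $\tY^k\to\GUE_k$ almost surely. The limit has distinct coordinates, so its interlacing polytope has nonempty interior. By Riemann sums, the conditional law of the array then converges almost surely to the uniform law on that polytope. This is the conditional law of $(\GUE_1,\dots,\GUE_{k-1})$, and bounded convergence completes the proof.
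\end{proof}

\noindent\textbf{Remark.} The term $\kappa=(1)$ of~\eqref{e:series} gives the exact variance $\operatorname{Var}Y^1_1=\frac{m(m+2n)}{4(2n+1)}$. For $n=o(m)$ we have $\sigma\sim m/\sqrt{8n}$, as in~\cite[Proposition 6.1]{Pan}. For $m=o(n)$ we have $\sigma\sim\sqrt m/2$, which corrects the scaling $2\sqrt m$ printed in~\cite[Proposition 6.2]{Pan}.

\section{Limit shape}\label{s:shape}

\subsection{Comparison with the hexagon}\label{s:compare}

\begin{lemma}\label{l:CS}
For every $A\subset T^f_{n,m}$ we have $\PP(A)^2\le\binom{m+n}{n}\,\QQ(A)$.
\end{lemma}

\begin{proof}
Let $N_\la\le d_\la$ be the number of tilings in $A$ with last row $\la$. Use~\eqref{e:PQ}, the Cauchy--Schwarz inequality over the $\binom{m+n}{n}$ partitions $\la\subset(m^n)$, and $(\sum d_\la)^2\ge\sum d_\la^2$:
\[
\PP(A)^2=\frac{(\sum N_\la)^2}{(\sum d_\la)^2}\le\binom{m+n}{n}\frac{\sum N_\la^2}{\sum d_\la^2}\le\binom{m+n}{n}\frac{\sum N_\la d_\la}{\sum d_\la^2}=\binom{m+n}{n}\,\QQ(A).\qedhere
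\]
\end{proof}

\begin{theorem}\label{t:shape}
Let $n\to\infty$ and $m/n\to a\in(0,\infty)$, and let $L$ be the limit shape of the hexagon. For every $\varepsilon>0$ there is $\eta'>0$ such that $\PP(\sup|H_n-L|>\varepsilon)\le e^{-\eta' n^2}$ for all large $n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:CS} and Theorem~\ref{t:CLP}, the square of this probability is at most $2^{m+n}e^{-\eta n^2}$, and $m+n=O(n)$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\subsection{Moments of the limit shape}\label{s:moments}

Fix $x\in(0,1)$ and let $k=\lfloor xn\rfloor$, with $m/n\to a\in(0,\infty)$. By Theorems~\ref{t:CLP} and~\ref{t:shape}, under both $\PP$ and $\QQ$ the empirical measure of the points $Y^k_i/k$ converges in probability to the measure $M$ with distribution function $t\mapsto L(x,xt)/x$. In~\cite[Theorem 5.4]{Pan} the moments of $M$ are expressed through
\[
\Psi_a(u)=\lim_{n\to\infty}\frac1n\ln\E\, u^{Y^1_1},\qquad u>0.
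\]
We can now obtain this formula by a computation in the hexagon, for which we use the discrete loop equation of Nekrasov, as in~\cite{BGG}.

\begin{proposition}
For every integer $r\ge0$,
\[
\int t^r\,M(dt)=\sum_{\ell=0}^r\binom r\ell\frac{x^{\ell-r}}{(\ell+1)!}\,\frac{d^\ell}{du^\ell}\Bigl(u^r\,\Psi_a'(u)^{r-\ell}\Bigr)\Big|_{u=1}.
\]
\end{proposition}

\begin{proof}
We first find $\Psi_a$. By~\eqref{e:series} in one variable, a quadratic transformation~\cite[\S15.8(iii)]{DLMF} and Euler's integral,
\begin{align*}
\E\, u^{Y^1_1}&=u^{m/2}\,{}_2F_1\Bigl(-\tfrac m2,\,n+\tfrac m2;\,n+\tfrac12;\,-\tfrac{(1-u)^2}{4u}\Bigr)={}_2F_1(-m,n;2n;1-u)\\
&=\frac{\Gamma(2n)}{\Gamma(n)^2}\int_0^1(1-s+su)^m\bigl(s(1-s)\bigr)^{n-1}ds
\end{align*}
near $u=1$. The two ends are polynomials, so they agree for all $u$. Hence $\Psi_a(u)$ is the maximum over $s\in(0,1)$ of the strictly concave function $a\ln(1-s+su)+\ln(4s(1-s))$. At the maximizer, $v:=u\Psi_a'(u)=asu/(1-s+su)$ and $(v+1)/s=(a+1-v)/(1-s)$. Eliminating $s$ gives
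\begin{equation}\label{e:v}
u(v+1)(a-v)=v(a+1-v).
\end{equation}
Thus $u\Psi_a'(u)$ is the unique root of~\eqref{e:v} that stays bounded as $u\to1$, and it is analytic there.

Next consider the rational function
\[
R(z)=z(m+n-z)\,\E_\QQ\prod_{i=1}^k\frac{z-1-Y^k_i}{z-Y^k_i}+(z+n-k)(m+k-z)\,\E_\QQ\prod_{i=1}^k\frac{z-Y^k_i}{z-1-Y^k_i}.
\]
Its possible poles are simple and lie at the integers $0\le p\le m+k$. At the two endpoints the prefactors remove them. At any other $p$, the first residue comes from configurations containing $p$ but not $p-1$, and the second from those containing $p-1$ but not $p$. Moving that lozenge pairs them off. The paired residues cancel by~\eqref{e:hahn}, because
\[
p(m+n-p)\,\omega(p)=(p+n-k)(m+k-p)\,\omega(p-1).
\]
So $R$ is a polynomial of degree at most $2$. For large $|z|$ we have $n^{-2}R(nz)\to\alpha/u+\beta u$, where
\[
\alpha=z(a+1-z),\quad \beta=(z+1-x)(a+x-z),\quad u=e^{G(z)},\quad G(z)=\int\frac{x\,M(dt)}{z-xt}.
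\]
The limit is again a polynomial in $z$. Expanding at infinity with $G=x/z+O(z^{-2})$, we find
\[
\alpha/u+\beta u=\alpha+\beta+x^2-2x.
\]
The substitution $z=v+xu/(u-1)$ turns this equation into~\eqref{e:v}, and this $v$ is bounded as $z\to\infty$. Therefore $z=u\Psi_a'(u)+xu/(u-1)$. Integrating by parts over a large circle and changing the variable to $u$, we get
\[
x^{r+1}\int t^rM(dt)=\frac1{2\pi\mathbf i}\oint z^rG(z)\,dz=\frac1{r+1}\Res_{u=1}\,u^r\Bigl(\Psi_a'(u)+\frac{x}{u-1}\Bigr)^{r+1}.
\]
The binomial theorem now gives the stated formula.
\end{proof}

\end{document}
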